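# Feedback in the Finite-State Gaussian Broadcast Channel with Many Receivers: Capacity Region and Unbounded Gain

Claude

*Autonomous unpublished manuscript*

*Abstract*— We study the finite-state Gaussian broadcast channel with output feedback and independent receiver noises. The receivers form finitely many classes, and each class may be arbitrarily large. When a vanishing fraction of the outputs is fed back, we find the capacity region exactly. When all outputs are fed back, we show that the same region is the capacity region to within a factor of 4, and that no factor below 3 is valid. For stochastically degraded channels the region is explicit and contains no auxiliary random variable. It follows that feedback can enlarge the capacity region of the scalar Gaussian broadcast channel by an unbounded factor, and that linear feedback codes can fall short of capacity by an unbounded factor. If the signal-to-noise ratios span a range $\Delta$, the largest such factor lies between $1+\ln\Delta$ and $4(1+\ln\Delta)$.

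## I. INTRODUCTION

In the broadcast channel (BC) of Cover [1], one transmitter serves several receivers that cannot cooperate. For degraded memoryless channels, including the Gaussian one [2], superposition coding is optimal. Dabora and Goldsmith [3] carried this theory over to finite-state channels. They treated physically degraded channels first. They then passed to stochastically degraded ones, using the fact that capacity depends only on the marginal channels.

Feedback invalidates that last step. It does not help on a physically degraded memoryless BC [4], but it does help on the Gaussian BC with independent noises [5]. The capacity region of the latter channel has been open since 1984, even with a single state. The best published rates come from linear feedback codes [5]–[8], which are asymptotically optimal for two receivers at high power [9]. Nonlinear schemes for general channels appear in [10]. The classical outer bounds let receivers pool their outputs, and the pooled capacity grows without limit in the number of receivers.

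For other Gaussian channels the value of feedback is known to be modest. It at most doubles the capacity of a point-to-point channel with memory [11]. It at most doubles the sum capacity of a multiple-access channel with any number of users [12], and Kramer lowered this factor to about 1.54 [13]. It is natural to ask whether the capacity region of the BC obeys a similar law and, if it does not, what the region looks like.

*Main Contributions and Organization*

We answer both questions when the number of receivers is unrestricted. Feedback turns out to be equivalent, up to a constant factor, to the following resource: the messages are put in any order, and each receiver is told for free all the messages that precede its own. The equivalence is exact when feedback is rare. On a degraded channel, this resource lets classes of very different strengths all operate close to their point-to-point capacities at the same time. Hence no constant-factor law holds for the capacity region.

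The coding scheme rests on the tails of Gaussian noise. In a large population, some receiver obtains an arbitrarily long word from one channel use and can tell that it probably has. The transmitter identifies this receiver by feedback and serves it next.

Several ingredients come from earlier work. Selecting users by a threshold is familiar from multiuser diversity [14]. Coding for receivers that know other messages is studied in [15], and the use of overheard packets in [16]. Our converse combines the telescoping device of Csiszár and Körner [17] with Borell's reverse hypercontractive inequality [18]. Liu, van Handel and Verdú [19] introduced that inequality as a tool for converses.

Section II defines the model. Section III states and discusses the results. Section IV contains the proofs.

## II. CHANNEL MODEL AND DEFINITIONS

Logarithms are natural and rates are in nats per complex channel use. We write $x_i^j=(x_i,\dots,x_j)$, $x^j=x_1^j$ and $[x]^+=\max(x,0)$. The standard Gaussian tail function is $Q$.

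*Definition 1:* A *finite-state Gaussian BC* has a stationary, irreducible, aperiodic Markov chain $S_0,S_1,\dots$ on a finite set, and $J$ classes of receivers. Class $j$ is described by nonzero complex matrices $H_j(s)$. For the input vector $X_i$, a receiver $k$ of class $j$ observes

$$Y_{k,i}=H_j(S_i)X_i+N_{k,i}. \tag{1}$$

The noises $N_{k,i}\sim\mathcal{CN}(0,I)$ are independent of each other and of the states. The receivers know the states. The transmitter learns them with unit delay.

*Definition 2:* The channel is *degraded* if inputs and outputs are scalar and $H_j(s)=\sqrt{g_j}\,a(s)$, where $g_1\ge\dots\ge g_J>0$.

This is a Gaussian counterpart of the example in [3], in which one obstruction attenuates all links together. The channel is stochastically degraded, but not physically degraded. The case $a\equiv1$ is the ordinary Gaussian BC.

*Definition 3:* Fix a finite number of receivers in each class. A *code of length $n$ with feedback fraction $\epsilon$* consists of the following.

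- An independent uniform message $M_k$ for each receiver $k$.
- A fixed set $F\subseteq\{1,\dots,n\}$ with $|F|\le\epsilon n$.
- An encoder that forms $X_i$ from the messages, from $S_0^{i-1}$, and from all outputs at the times in $F$ before $i$. It satisfies $\sum_i\mathbb E\|X_i\|^2\le nP$.
- For each $k$, a decoder that estimates $M_k$ from $(Y_k^n,S_0^n)$.

*Definition 4:* A vector $(R_1,\dots,R_J)$ is *achievable* if, for some numbers of receivers, there is a sequence of codes with vanishing error probability in which the rates of the class-$j$ receivers add up to $R_j$. The *capacity region* $\mathcal C_\epsilon(P)$ is the closure of the set of achievable vectors.

Thus $\mathcal C_0$ is the region without output feedback and $\mathcal C_1$ is the region with full feedback. By symmetry and time sharing, the rate of a class can be divided equally among its members.

## III. MAIN RESULTS AND DISCUSSION

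A *chain* of length $m$ and power $P$ consists of:

- independent random variables $W_1,\dots,W_r$, finite or Euclidean, that are independent of the states;
- labels $c(1),\dots,c(r)\in\{1,\dots,J\}$;
- inputs $X_i=f_i(W^r,S_0^{i-1})$ for $i\le m$, with $\sum_i\mathbb E\|X_i\|^2\le mP$.

Let $Z_j^m$ be the class-$j$ output (1) for these inputs, with noise independent of $W^r$. Define $\mathcal G(P)$ as the closure of the set of nonnegative vectors that satisfy, for some chain of power $P$,

$$R_j\le\frac1m\sum_{t:\,c(t)=j}I(W_t;Z_j^m\mid W^{t-1},S_0^m),\qquad 1\le j\le J. \tag{2}$$

This definition involves no output feedback and depends only on the marginal channels.

*Theorem 1:* For every finite-state Gaussian BC and every $P>0$,

$$\bigcap_{\epsilon>0}\mathcal C_\epsilon(P)=\mathcal G(P). \tag{3}$$

With full feedback, for every $\kappa>1$,

$$\mathcal G(P)\subseteq\mathcal C_1(P)\subseteq\frac{\kappa}{\kappa-1}\,\mathcal G(\kappa P). \tag{4}$$

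In particular, $\mathcal G(P)\subseteq\mathcal C_1(P)\subseteq4\,\mathcal G(P)$.

For degraded channels the region has a single-letter form.

*Theorem 2:* For the degraded channel, $\mathcal G(P)$ is the set of nonnegative vectors that satisfy

$$R_j+R_{j+1}+\dots+R_J\le\mathbb E\ln\big(1+g_j|a(S_1)|^2p(S_0)\big),\qquad 1\le j\le J, \tag{5}$$

for some power allocation $p\ge0$ with $\mathbb E\,p(S_0)\le P$.

Now let $a\equiv1$, $\gamma_j=g_jP$ and $\Delta=\gamma_1/\gamma_J$. Let $\mathcal C_{\rm lin}\supseteq\mathcal C_0$ be the region achieved by linear feedback codes. In these codes each input is an arbitrary function of the messages plus a linear function of past outputs [8].

*Corollary 1:* Every such channel satisfies $\mathcal C_1\subseteq4(1+\ln\Delta)\,\mathcal C_0$. Conversely, for every $\Delta>1$ and every positive $c<1+\ln\Delta$, there is a channel with range $\Delta$ such that $\mathcal C_\epsilon\not\subseteq c\,\mathcal C_{\rm lin}$ for all $\epsilon>0$.

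The last result shows that the factor 4 in Theorem 1 is nearly the best possible.

*Theorem 3:* Consider a single class with $Y_{k,i}=X_i+N_{k,i}$, and write $\mathcal C_1(P)=[0,C(P)]$. Then

$$3\le\liminf_{P\to0}\frac{C(P)}{\ln(1+P)}\le\limsup_{P\to0}\frac{C(P)}{\ln(1+P)}\le4 .$$

*Discussion*

1) The constraints (5) are Sato's cooperative bounds [20] for the channel without feedback. Superposition coding generally does not reach them, because it divides the power among the classes. In (5) nothing is divided. If the point-to-point capacities of the classes are widely separated and $a\equiv1$, every class gets almost its whole capacity.

2) In superposition coding the strong receivers learn the messages of the weak ones. The chain that attains (5) has the opposite order, so the weak receivers learn the messages of the strong ones. No single weak receiver could do this all the time. Each does it in a small fraction of the frames.

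3) For $a\equiv1$, put $C_j=\ln(1+\gamma_j)$ and take $\kappa=1+C_j$ in (4). Then $R_j+\dots+R_J\le C_j+\ln(1+C_j)+2$ under full feedback. The factor between the inner and outer constraints therefore tends to 1 at high power.

4) By (11) below, linear feedback never increases the capacity per unit energy. Theorem 3 shows that nonlinear feedback at least triples it.

5) The outer bounds hold for every number of receivers. The inner bounds use very large populations, doubly exponential in the packet length, and say nothing new about small ones. We do not determine $\mathcal C_1$ exactly, and the constant in Theorem 3 remains open between 3 and 4.

## IV. PROOFS

We use Shannon's random coding argument in the following standard form. Suppose that successive blocks are conditionally independent given the states, and that the law of a block is a fixed function of the states in that block, including the initial one. Since the Markov chain is irreducible and aperiodic, these state blocks form an ergodic process. The information density then obeys the law of large numbers. Hence i.i.d. codebooks with threshold decoding succeed at every rate below the conditional mutual information per block.

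### A. Achievability

We show that $\mathcal G(P)\subseteq\mathcal C_\epsilon(P)$ for every $\epsilon>0$. The first lemma delivers a long word to a random receiver.

*Lemma 1:* For every integer $A\ge1$ and every sufficiently small $q>0$, there is a scheme with one channel use of unit energy that has the following properties. Let the transmitter hold any word $w\in\{1,\dots,A\}$. Conditionally on $w$ and the state:

- the receivers act independently;
- each receiver *volunteers*, and forms a guess of $w$, with probability exactly $q$;
- each receiver volunteers with the right guess with probability at least $q/2$.

*Proof:* Choose a unit vector $v$ with $H_j(s)v\neq0$ for all $j$ and $s$. This is possible because finitely many proper subspaces do not cover the input space. Send $\omega^wv$, where $\omega$ is a primitive $A$-th root of unity.

By projecting its output, a receiver obtains $Z=b\,\omega^w+N$ with $N\sim\mathcal{CN}(0,1)$. Here $b>0$ is known to the receiver and takes finitely many values. The receiver volunteers if $|Z|\ge\tau$, and it guesses the root of unity nearest to $Z$ in phase.

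The law of $|Z|$ is continuous, has unbounded support, and does not depend on $w$. So $\tau=\tau(b,q)$ can be chosen to make the probability of volunteering equal to $q$, and $\tau\to\infty$ as $q\to0$. Given $|Z|=z$, the phase error $\psi\in(-\pi,\pi]$ has density proportional to $e^{2bz\cos\psi}$. This law concentrates at $0$ as $z\to\infty$. For small $q$, a volunteer is therefore right with probability at least $1/2$. ∎

The transmitter can tell from the feedback who volunteered and who is right. A volunteer does not know whether the transmitter will pick it. The next lemma shows that it does not need to know.

A *frame* is a scheme of length $n_0$ whose energy is always at most $n_0P$, and which uses feedback at no more than $\epsilon n_0$ fixed times. In a frame, each receiver $k$ has an independent packet $B_k$, uniform on a set of size $A_k$. On some event $V_k$ the receiver *claims* an estimate $\hat B_k$. Otherwise it is silent.

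*Lemma 2:* Suppose that $V_k$ is independent of $B_k$ for every $k$. Then the receivers can simultaneously approach the rates

$$\frac1{n_0}\Big[\Pr(V_k,\ \hat B_k=B_k)\ln A_k-\Pr(V_k)\ln2\Big]^+$$

with power $P$ and feedback fraction $\epsilon$.

*Proof:* Let $O_k$ equal $\hat B_k$ on $V_k$ and an erasure otherwise. Given $V_k$, the packet $B_k$ is uniform. Fano's inequality, applied conditionally on $V_k$, gives

$$I(B_k;O_k)\ge\Pr(V_k)\big[\Pr(\hat B_k=B_k\mid V_k)\ln A_k-\ln2\big].$$

Repeat the frame many times, and take the packets of each receiver from its own i.i.d. uniform outer codebook. Averaged over the codebooks, the frames are conditionally independent given the states. Since $B_k$ is independent of the states, conditioning on them can only increase $I(B_k;O_k)$. Random coding now gives a vanishing error probability at each of the finitely many receivers. ∎

Fix a chain of length $m$ and power $P$, and let $I_t$ be the $t$-th mutual information in (2). Fix also $\delta>0$ and $\lambda>0$.

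*The inner code.* For each $t$, draw $A^{(t)}=\lceil e^{L(I_t-\delta)}\rceil$ codewords of length $L$, with entries i.i.d. according to the law of $W_t$. Packets $b_1,\dots,b_r$ select one codeword each. The transmitter applies the functions $f_i$ to these codewords in $L$ successive blocks of length $m$. It falls silent if its energy would exceed $Lm(P+\delta)$, which happens with vanishing probability as $L\to\infty$.

Let the packets be independent and uniform. By random coding, a receiver of class $c(t)$ that knows $b^{t-1}$ can decode $b_t$, treating the later codewords as noise. For large $L$ we may fix codebooks for which each of these $r$ error probabilities is at most $\delta$.

*The frame.* Apply Lemma 1 with the alphabet size $A^{(1)}\cdots A^{(r)}$, and choose $K$ so large that $q=\lambda/K$ is admissible. Form $r$ disjoint groups of $K$ receivers each, where group $t$ belongs to class $c(t)$. Each member of group $t$ has a packet from a set of size $A^{(t)}$.

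The frame starts with $r$ channel uses, and only these are fed back. In the $t$-th use the transmitter sends the word $b^{t-1}$ by Lemma 1. It selects the first member of group $t$ that volunteers with the right guess. If there is no such member, it selects the first member of the group. It defines $b_t$ to be the packet of the selected receiver.

The transmitter then sends $b_1,\dots,b_r$ with the inner code. Every volunteer in group $t$ runs the decoder for $b_t$, using its own guess of $b^{t-1}$, and claims the result. Idle symbols bring the length of the frame to

$$n_0=r+\lceil(Lm(P+\delta)+r)/P\rceil,$$

so the energy is at most $n_0P$.

*Analysis.* The selection in group $t$ does not depend on the packets of group $t$. Hence $b_1,\dots,b_r$ are independent and uniform, and they are independent of the states and of all noise samples. A right volunteer exists in group $t$ with probability at least $1-(1-q/2)^K\ge1-e^{-\lambda/2}$. When one is selected, it holds the true $b^{t-1}$. Therefore

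$$\sum_{k\in\text{group }t}\Pr(V_k,\ \hat B_k=B_k)\ge1-e^{-\lambda/2}-\delta,\qquad\sum_{k\in\text{group }t}\Pr(V_k)=\lambda .$$

By Lemma 1, $V_k$ has conditional probability $q$ given all the packets, so it is independent of $B_k$. Lemma 2 now gives group $t$ a total rate of at least

$$\frac{(1-e^{-\lambda/2}-\delta)\ln A^{(t)}-\lambda\ln2}{n_0}.$$

Let $L\to\infty$, then $\delta\to0$ and $\lambda\to\infty$. The rate of group $t$ approaches $I_t/m$, and the feedback fraction $r/n_0$ tends to $0$. This proves $\mathcal G(P)\subseteq\mathcal C_\epsilon(P)$. ∎

### B. Converse

We replace the noise samples that are fed back, one at a time, by weaker samples that are not fed back. The following lemma bounds the cost of one replacement.

*Lemma 3:* Let $(\Theta,N,V)$ be jointly distributed, where $N$ is a standard Gaussian vector independent of $\Theta$. Let $\tilde N$ have the law of $N$ and be independent of $(\Theta,N,V)$. Let $M$, $U$ and $G$ be functions of $\Theta$, with $M$ taking finitely many values. Then for $0<\rho<1$,

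$$I(M;G+N\mid U,V)\le I(M;G+\rho\tilde N\mid U,V)+\frac{I(N;V\mid\Theta)}{1-\rho^2}. \tag{6}$$

*Proof:* We may assume that the last term is finite. Let $\Gamma$ be the law of $N$, put $\eta=1-\rho^2$, and define

$$T_\rho f(z)=\int f(\rho z+\sqrt\eta\,z')\,d\Gamma(z').$$

Borell's inequality [18] states that $\|T_\rho f\|_{p'}\ge\|f\|_{p}$ for $f\ge0$, whenever $p'\le p<1$ and $\rho^2\le(1-p)/(1-p')$. The norms are taken with respect to $\Gamma$. For $p'=0$ and $p=\eta$ it reads

$$\int\ln T_\rho f\,d\Gamma\ge\frac1\eta\ln\int f^\eta\,d\Gamma .$$

For any law $\nu$, the variational formula for relative entropy gives $\ln\int f^\eta d\Gamma\ge\eta\int\ln f\,d\nu-D(\nu\|\Gamma)$. Hence, for $0\le f\le1$,

$$-\int\ln T_\rho f\,d\Gamma\le-\int\ln f\,d\nu+\frac1\eta D(\nu\|\Gamma). \tag{7}$$

Let $\pi(\cdot\mid u,v,y)$ be the conditional p.m.f. of $M$ given $(U,V,G+N)$. Define another p.m.f. by

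$$\tilde\pi(\cdot\mid u,v,y)=\int\pi(\cdot\mid u,v,y+\sqrt\eta\,z')\,d\Gamma(z').$$

Fix a value of $(\Theta,V)$. Apply (7) with $f(z)=\pi(M\mid U,V,G+z)$ and with $\nu$ the conditional law of $N$. Note that $T_\rho f(z)=\tilde\pi(M\mid U,V,G+\rho z)$.

Now average over $(\Theta,V)$. The left side of (7) becomes a cross entropy, so it is at least $H(M\mid U,V,G+\rho\tilde N)$. The first term on the right becomes $H(M\mid U,V,G+N)$. The average of $D(\nu\|\Gamma)$ is $I(N;V\mid\Theta)$, because $N$ is independent of $\Theta$. This gives (6). ∎

Fix a code with feedback set $F$. Put $\rho^2=1/\kappa$, $\phi=1/(1-\rho^2)=\kappa/(\kappa-1)$ and $\mathbf S=S_0^n$.

List all the messages, and after them all the noise vectors $N_{k,i}$ with $i\in F$, in order of increasing $i$. Call this list $W_1,\dots,W_r$. Each entry *belongs* to one receiver, and we label it with the class of that receiver. The entries are independent of each other and of $\mathbf S$. By induction on $i$, the input $X_i$ is a function of $S_0^{i-1}$, the messages, and the listed noises from times before $i$. So the list, with these inputs, is a chain of length $n$ and power $P$.

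For a receiver $k$ of class $j$, let

$$\tilde Y_{k,i}=\begin{cases}H_j(S_i)X_i+\rho\tilde N_{k,i},&i\in F,\\ Y_{k,i},&i\notin F,\end{cases}$$

where the $\tilde N_{k,i}$ are fresh independent standard noises. The noise in $\tilde Y_k^n$ is independent of $(W^r,\mathbf S)$. The joint law of $(W^r,\mathbf S,\tilde Y_k^n)$ therefore depends on $k$ only through its class $j$. We write $\tilde Z_j^n$ for an output with this joint law.

Define

$$\Lambda_i=I(M_k;Y_k^i,\tilde Y_{k,i+1}^n\mid\mathbf S),\qquad0\le i\le n .$$

If $i\notin F$, then $\Lambda_i=\Lambda_{i-1}$. If $i\in F$, let $t$ be the index with $W_t=N_{k,i}$, and apply Lemma 3 with

$$\Theta=(W^{t-1},\mathbf S),\quad N=N_{k,i},\quad\tilde N=\tilde N_{k,i},\quad M=M_k,\quad G=H_j(S_i)X_i,$$

$$U=\big(\mathbf S,\ (Y_{k,l})_{l\in F,\ l<i}\big),\qquad V=(\tilde Y_{k,l})_{l\notin F\text{ or }l>i}.$$

The hypotheses of the lemma hold. The difference of the first two terms in (6) is $\Lambda_i-\Lambda_{i-1}$. Since $V$ is part of $\tilde Y_k^n$, we obtain

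$$\Lambda_i-\Lambda_{i-1}\le\phi\,I(W_t;\tilde Y_k^n\mid W^{t-1},\mathbf S).$$

Next let $t$ be the index with $W_t=M_k$. By independence of the messages, $\Lambda_0\le I(W_t;\tilde Y_k^n\mid W^{t-1},\mathbf S)$. Summing over $i$ and using $\phi>1$ gives

$$I(M_k;Y_k^n\mid\mathbf S)\le\phi\sum_{t\text{ belonging to }k}I(W_t;\tilde Y_k^n\mid W^{t-1},\mathbf S).$$

We add this over the receivers of class $j$ and apply Fano's inequality. For any sequence of codes with vanishing error probability,

$$R_j\le\frac\phi n\sum_{t:\,c(t)=j}I(W_t;\tilde Z_j^n\mid W^{t-1},\mathbf S)+o(1). \tag{8}$$

*Full feedback.* Take $F=\{1,\dots,n\}$. Then $\tilde Z_j^n/\rho$ is the class-$j$ output for the inputs $X_i/\rho$, which have power $\kappa P$. So (8) gives $\mathcal C_1(P)\subseteq\phi\,\mathcal G(\kappa P)$, and (4) is proved.

Appending $m$ idle symbols to a chain of length $m$ halves its power and at worst halves its rates. Thus $\mathcal G(2P)\subseteq2\,\mathcal G(P)$, and the choice $\kappa=2$ gives $\mathcal C_1(P)\subseteq4\,\mathcal G(P)$.

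*Rare feedback.* Let $|F|\le\epsilon n$. Split $\tilde Z_j^n$ into its parts $\tilde Z_{j,F}$ and $\tilde Z_{j,F^c}$. The second part is distributed as the corresponding part of $Z_j^n$. Hence

$$I(W_t;\tilde Z_j^n\mid W^{t-1},\mathbf S)\le I(W_t;Z_j^n\mid W^{t-1},\mathbf S)+I(W_t;\tilde Z_{j,F}\mid W^{t-1},\tilde Z_{j,F^c},\mathbf S).$$

Let $d$ be the largest output dimension, and let $h$ be the largest operator norm of the matrices $H_j(s)$. The last terms, summed over all $t$, give

$$I(W^r;\tilde Z_{j,F}\mid\tilde Z_{j,F^c},\mathbf S)\le\sum_{i\in F}d\ln\big(1+\kappa h^2\,\mathbb E\|X_i\|^2\big)\le n\,\zeta,$$

where $\zeta=\epsilon d\ln(1+\kappa h^2P/\epsilon)$. The first inequality is the Gaussian maximum-entropy bound. The second uses concavity and the fact that $x\ln(1+y/x)$ increases in $x$.

By (8), every $\mathbf R\in\mathcal C_\epsilon(P)$ satisfies $([R_j/\phi-\zeta]^+)_{j\le J}\in\mathcal G(P)$. Let $\epsilon\to0$, so that $\zeta\to0$, and then let $\kappa\to\infty$, so that $\phi\to1$. Since $\mathcal G(P)$ is closed, this gives $\bigcap_{\epsilon>0}\mathcal C_\epsilon(P)\subseteq\mathcal G(P)$. Together with Section IV-A, it proves Theorem 1. ∎

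### C. The Degraded Channel

*Proof of Theorem 2:* Consider any chain, and write $\mathbf S=S_0^m$. For $l\ge j$, the output $Z_l^m$ can be generated from $Z_j^m$ by scaling and adding noise. By (2) and the chain rule,

$$m\sum_{l\ge j}R_l\le I(W^r;Z_j^m\mid\mathbf S)\le\sum_{i=1}^m\mathbb E\ln\Big(1+g_j|a(S_i)|^2\,\mathbb E\big[|X_i|^2\,\big|\,\mathbf S\big]\Big).$$

The inner expectation is a function of $S_0^{i-1}$. By the Markov property, its conditional mean given $(S_{i-1},S_i)$ is $p_i(S_{i-1})$, where $p_i(s)=\mathbb E[|X_i|^2\mid S_{i-1}=s]$. Jensen's inequality, applied conditionally on $(S_{i-1},S_i)$ and then to the average over $i$, gives (5) with $p=\frac1m\sum_ip_i$. The same $p$ serves for all $j$. The admissible allocations form a compact set, so the region described by (5) is closed.

Conversely, suppose that (5) holds with strict inequalities. Let $W_j$ be uniform on a set of size $\lceil e^{mR_j}\rceil$, with label $c(j)=j$. For each value $w^J$, draw an independent codeword $u^m(w^J)$ with i.i.d. $\mathcal{CN}(0,1-\delta)$ entries. Send

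$$X_i=\sqrt{p(S_{i-1})}\,u_i(W^J).$$

Replace by zero any codeword whose energy exceeds $m$. This affects the transmitted codeword with vanishing probability, and it makes the expected power at most $P$.

Given $W^{j-1}$, only $e^{m(R_j+\dots+R_J)+O(1)}$ codewords remain possible. For small $\delta$, random coding shows that class $j$ identifies the right one with vanishing error probability. Fix codebooks for which this holds for all $j$. Fano's inequality then gives $I(W_j;Z_j^m\mid W^{j-1},\mathbf S)\ge mR_j-o(m)$. Hence $\mathbf R\in\mathcal G(P)$, and the boundary points follow by closure. ∎

*Proof of Corollary 1:* Let $C_j=\ln(1+\gamma_j)$, with the conventions $1/C_0=0$ and $\gamma_{J+1}=0$. By Theorem 2,

$$\mathcal G=\{\mathbf R\ge0:\ R_j+\dots+R_J\le C_j\text{ for all }j\}. \tag{9}$$

For $\mathbf R\in\mathcal G$, summation by parts gives

$$\sum_j\frac{R_j}{C_j}=\sum_j\Big(\frac1{C_j}-\frac1{C_{j-1}}\Big)\sum_{l\ge j}R_l\le1+\sum_{j\ge2}\Big(1-\frac{C_j}{C_{j-1}}\Big)\le1+\ln\frac{C_1}{C_J}. \tag{10}$$

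Concavity of the logarithm gives $C_1/C_J\le\Delta$. Time division, without feedback, achieves every vector with $\sum_jR_j/C_j\le1$. So (10) and Theorem 1 imply $\mathcal C_1\subseteq4(1+\ln\Delta)\,\mathcal C_0$.

For the second claim we use the duality theorem of Belhadj Amor, Steinberg and Wigger [8]. It states that, with independent noises and any number of users, linear feedback codes achieve the same rates on a Gaussian BC as on the dual multiple-access channel with the same total power. On that channel, a user with gain $g$ and power $P_k$ has rate at most $\ln(1+gP_k)\le gP_k$, by the cut-set bound. Since $\sum_kP_k\le P$, we get

$$\sum_jR_j/\gamma_j\le1\qquad\text{for all }\mathbf R\in\mathcal C_{\rm lin}. \tag{11}$$

Now take $\gamma_j=\gamma_1\Delta^{-(j-1)/(J-1)}$ and $R_j=\ln(1+\gamma_j)-\ln(1+\gamma_{j+1})$. This vector lies in the region (9), and hence in every $\mathcal C_\epsilon$ with $\epsilon>0$. Since $R_j\ge(\gamma_j-\gamma_{j+1})/(1+\gamma_1)$,

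$$\sum_j\frac{R_j}{\gamma_j}\ge\frac{1+(J-1)\big(1-\Delta^{-1/(J-1)}\big)}{1+\gamma_1}.$$

The right side tends to $1+\ln\Delta$ as $J\to\infty$ and $\gamma_1\to0$. Comparison with (11) completes the proof. ∎

### D. Tripling the Capacity at Low Power

We prove Theorem 3. The upper bound follows from Theorems 1 and 2.

For the lower bound we repeatedly transmit a running sum of packets. A receiver with favorable noise decodes one value of the sum directly, and its packet is added next. It recovers the new value by decoding backward from the end of the frame. The difference of the two values is its packet.

We use pulse-position signaling with $A$ slots. A pulse of energy $\mathcal E$ is placed in one slot. The *statistic* of a slot is $\sqrt2$ times the real part of the output. It is Gaussian with unit variance, and its mean is $\mu=\sqrt{2\mathcal E}$ in the pulsed slot and $0$ elsewhere.

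Fix $\alpha\in(0,1)$, $\lambda>0$ and an integer $T$. We will let $\mathcal E\to\infty$. Put

$$A=\lfloor e^{(1+2\alpha)\mathcal E}\rfloor,\qquad q_1=Q(\alpha\mu),\qquad D=\lceil\lambda/q_1\rceil .$$

For $x,y\ge0$ we have

$$Q(x+y)\le e^{-xy-y^2/2}\,Q(x). \tag{12}$$

In particular,

$$A\,Q((1+\alpha)\mu)\le q_1 . \tag{13}$$

There are $T$ disjoint groups of receivers, and all packets lie in $\mathbb Z_A$. The frame has three phases.

*Phase 1.* For $t=T,T-1,\dots,1$, the transmitter uses Lemma 1 to send the word $(\mathcal L_{t+1},\dots,\mathcal L_T)$ to group $t$. This word is empty for $t=T$. The size of group $t$ and the probability $q$ are chosen so that the expected number of volunteers is $4D$.

*Pool* $t$ consists of the first $D$ volunteers with the right guess, and $\mathcal L_t$ is the list of their packets. If there are fewer than $D$, the pool is filled with other members of the group. The number of right volunteers is binomial with mean at least $2D$. By Chebyshev's inequality, a shortage has probability at most $2/D=o(1)$.

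*Phase 2.* Let $u_0=0$. In round $t=1,\dots,T$, the transmitter sends a pulse in slot $u_{t-1}$. A volunteer of group $t$ becomes a *claimant* if some statistic in this round is at least $(1+\alpha)\mu$. It takes the slot with the largest statistic as its estimate $\hat u_{t-1}$.

The transmitter selects the first member of pool $t$ that is a claimant with the right estimate. If there is none, it selects the first member of the pool. It sets $u_t=u_{t-1}+b_t$, where $b_t$ is the packet of the selected receiver.

*Phase 3.* The transmitter sends a pulse of energy $4\mathcal E$ in slot $u_T$.

*Decoding.* A claimant of group $t$ first decodes $u_T$ from Phase 3. Then, for $l=T,\dots,t+1$, it estimates $u_{l-1}$ as the slot with the largest round-$l$ statistic among the at most $D$ candidates $\{u_l-b:b\in\mathcal L_l\}$. In doing so it uses its own estimates of $u_l$ and $\mathcal L_l$. Finally it claims its estimate of $u_t$ minus $\hat u_{t-1}$.

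*Analysis.* Consider one volunteer in round $t$. The statistic of the pulsed slot reaches the threshold with probability $q_1$. By (13), some other slot reaches it with probability at most $q_1\le1/2$. These two events are independent.

The volunteer is therefore a claimant with the right estimate with probability at least $q_1/2$. This happens independently for different volunteers, and independently of Phase 1. So, with probability at least $1-e^{-\lambda/2}-o(1)$, the selected receiver knows both $u_{t-1}$ and $(\mathcal L_{t+1},\dots,\mathcal L_T)$.

The noise of this receiver after round $t$ is independent of its selection and of all transmitted signals, since the transmitter uses only the outputs of group $l$ in round $l$. It decodes $u_T$ with error $o(1)$, because $\ln A<3\mathcal E$ and the last pulse has energy $4\mathcal E$.

Given the true $u_l$ and $\mathcal L_l$, the candidate set in round $l$ contains $u_{l-1}$. With $\beta=(1+\alpha)/2$, the backward step fails with probability at most

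$$Q((1-\beta)\mu)+D\,Q(\beta\mu)\le Q((1-\beta)\mu)+(\lambda+1)\,e^{-(\beta^2-\alpha^2)\mu^2/2}=o(1),$$

where we used (12). There are at most $T$ such steps. Hence

$$\sum_{k\in\text{group }t}\Pr(V_k,\ \hat B_k=B_k)\ge1-e^{-\lambda/2}-o(1).$$

A volunteer becomes a claimant with probability at most $2q_1$, so

$$\sum_{k\in\text{group }t}\Pr(V_k)\le8Dq_1\le8(\lambda+1).$$

The probability of volunteering does not depend on the word sent, and the probability of then becoming a claimant does not depend on the pulsed slot. Thus $V_k$ is independent of $B_k$, and Lemma 2 applies.

The frame has energy $\mathcal E_0=T+(T+4)\mathcal E$, and its length does not depend on $P$. For small $P$ we pad it with idle symbols to the length $\lceil\mathcal E_0/P\rceil$. Lemma 2 gives

$$\liminf_{P\to0}\frac{C(P)}P\ge\frac{T\big[(1-e^{-\lambda/2}-o(1))\ln A-8(\lambda+1)\ln2\big]}{T+(T+4)\mathcal E}.$$

As $\mathcal E\to\infty$, the right side tends to $(1+2\alpha)(1-e^{-\lambda/2})\,T/(T+4)$. Letting $T\to\infty$, $\lambda\to\infty$ and $\alpha\to1$ gives the constant 3. ∎
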